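\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheoremstyle{numbered}{}{}{\normalfont}{}{\bfseries}{}{5pt}{(\thmnumber{#2})}
\theoremstyle{numbered}
\newtheorem{para}[equation]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\tK}{\widetilde{K}}
\DeclareMathOperator{\Sk}{Sk}
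\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\weight}{wt}
\DeclareMathOperator{\dlog}{dlog}

\title{Tensor Products of Valuations and the Essential Skeleton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown and Mazzon proved that the essential skeleton of a product of two pairs is the product of their essential skeletons, provided that both pairs have semistable log-regular models. We give a short proof, based on a formula for the inverse of the projection map: it sends two valuations to their tensor product. The statement about essential skeletons then follows from the existence of orthogonal bases. Only one of the two models has to be semistable.
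\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a complete discrete valuation ring whose residue field $k$ is algebraically closed of characteristic zero, and let $K$ be its fraction field. The pluricanonical forms on a proper $K$-variety single out a polyhedral complex of valuations on its function field, the essential skeleton. The purpose of this note is to give a simpler proof of the theorem of Brown and Mazzon \cite{BM} that computes this complex for a product.

\subsection{Skeletons and weight functions.}
An snc model of a smooth proper variety $X$ determines a skeleton in the Berkovich space of $X$, which is a copy of the dual complex of the special fiber. Building on work of Kontsevich and Soibelman \cite{KS}, Musta\c{t}\u{a} and Nicaise \cite{MN} attach a weight function to each pluricanonical form. They show that its minimum locus lies in the skeleton of every snc model, and they call the union of these loci the essential skeleton. Brown and Mazzon extend both notions: they construct the skeleton $\Sk(\cX^+)$ of a log-regular model, possibly with horizontal boundary, and the essential skeleton $\Sk(X,\Delta_X)$ of a pair.

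\subsection{Skeletons of products.}
The proof of the product theorem in \cite{BM} has three stages. The Kato fan of a product of models is computed first, using a local isomorphism due to Saito and the Tsuji--Vidal criterion for saturated morphisms. The weight function is then controlled by following discrepancies along sequences of blow-ups. Finally, a form on the product is restricted to a suitable slice, found by Hensel's lemma. This last step is carried out for each factor, and it uses the semistability of both models.

There are related product formulas by Mauri, Mazzon and Stevenson, for log-regular pairs over a trivially valued field (in an early version of \cite{MMS}), and by Keel and Yu \cite{KY}, who treat strictly semistable pairs by a computation in polyannuli.

\subsection{Main result.}
Our conventions are collected in Section \ref{sec notation}.

\begin{theorem}\label{main}
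Let $(X,\Delta_X)$ and $(Y,\Delta_Y)$ be pairs with log-regular models $\cX^+$ and $\cY^+$, and let $(Z,\Delta_Z)$ and $\cZ^+$ be their products. Suppose that $\cX^+$ is semistable. Then restriction of valuations is a PL homeomorphism
$$\Sk(\cZ^+)\xrightarrow{\sim}\Sk(\cX^+)\times\Sk(\cY^+),$$
with inverse $(x,y)\mapsto x\otimes y$, and it induces a PL homeomorphism
$$\Sk(Z,\Delta_Z)\xrightarrow{\sim}\Sk(X,\Delta_X)\times\Sk(Y,\Delta_Y).$$
\end{theorem}

The main theorem of \cite{BM} (Theorems 1.6.1 and 5.2.2 there) is the case where $\cY^+$ is also semistable and both pairs have non-negative Kodaira--Iitaka dimension.

The proof rests on one criterion. If $\dlog t_1,\ldots,\dlog t_n$ is a basis of the logarithmic differentials at the center of a valuation, then the valuation lies in the skeleton exactly when it is a Gauss valuation on $K[t_1,\ldots,t_n]$. Applied to $\cZ^+$, the criterion shows that $x\otimes y$ is the only point of the skeleton above $(x,y)$, so we never have to determine the strata or the monoids of $\cZ^+$. Applied to two models of the same field, it locates the minimum of the weight function without a discrepancy computation. The slicing argument is replaced by the expansion of a form in an orthogonal basis.

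\subsection{Origins of the method.}
The tools are not new. Points at which tensor product norms are multiplicative are Berkovich's peaked points (\cite{Ber}, Section 5.2), studied further by Poineau \cite{Poi}; see also \cite{BY,TZ}. Graded reduction was developed in this context by Temkin \cite{Tem04}. Our criterion is an elementary variant of two known ideas: Ducros's construction of skeletons as preimages of Gauss points \cite{Duc}, and Temkin's evaluation of K\"ahler seminorms at monomial points \cite{Tem16}. The contribution of this note is to deduce the product theorem from these ideas, and to remove one semistability hypothesis. From \cite{BM} we take the definitions; whatever else we need from that paper is proved again below.

\subsection{Structure of the paper.}
Section \ref{sec tensor} contains the linear algebra. In Section \ref{sec skeleton} we construct the skeleton of a model, prove the criterion, and obtain the first homeomorphism. Section \ref{sec weight} deals with the weight function, and Section \ref{sec essential} with the second homeomorphism.

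\subsection{Notation.}\label{sec notation}

\begin{para}
We keep the assumptions on $R$, $k$ and $K$ made above, which are those of \cite{BM}, Theorem 5.2.2. We fix a uniformizer $\pi$ and normalize the valuation $v_K$ by $v_K(\pi)=1$. For an integral $K$-variety $X$, we write $\Bir(X)$ for the set of real valuations on $K(X)$ extending $v_K$. It carries the topology of pointwise convergence, which is the one induced by the Berkovich space.
\end{para}

\begin{para}
Log structures are fine, saturated and Zariski, and $S^+$ is $\Spec R$ with the log structure of its closed point. For a point $\xi$ of a log scheme $\cX^+=(\cX,\caM)$, we set $P_\xi=\caM_\xi/\caO_\xi^\times$, written multiplicatively. The group $P_\xi^\gp$ is free, so we can and do choose a splitting $\caM_\xi=\caO_\xi^\times\times P_\xi$. Let $\caI_\xi\subseteq\caO_\xi$ be the ideal generated by $P_\xi\setminus\{1\}$. Log-regularity means that each $\caO_\xi/\caI_\xi$ is regular of dimension $\dim\caO_\xi-\rank P_\xi^\gp$.

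We use three foundational facts about log schemes of finite type over $S^+$.
\begin{itemize}
\item[(L1)] $\cX^+$ is log-regular if and only if it is log-smooth over $S^+$, and then $\cX$ is flat over $R$ (\cite{BN}, Proposition 3.6.1). In that case $\cX$ is normal and the log structure is divisorial (\cite{Kato94}, Theorems 4.1 and 11.6). Moreover, the sheaf $\Omega^{\log}_\cX$ of log differentials over $S^+$ is locally free (\cite{Kato89}, Proposition 3.10). We denote its determinant by $\omega^{\log}_\cX$.
\item[(L2)] A log-regular $\cX^+$ has finitely many points $\xi$ with $\caI_\xi=\mm_\xi$. At such a point, the choice of a coefficient field gives $\widehat{\caO}_\xi\simeq\kappa(\xi)[[P_\xi]]$ (\cite{Kato94}, Section 10 and Theorem 3.2).
\item[(L3)] If $\cX^+$ and $\cY^+$ are log-smooth over $S^+$, then so is their fine and saturated product $\cZ^+$. The scheme $\cZ$ is finite over $\cX\times_R\cY$, and $\Omega^{\log}_\cZ$ is the direct sum of the pullbacks of $\Omega^{\log}_\cX$ and $\Omega^{\log}_\cY$ (\cite{Ogus}, Sections III.2.1, IV.1.2 and IV.3.1).
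\end{itemize}
\end{para}

\begin{para}
A \emph{pair} $(X,\Delta_X)$ consists of a normal integral proper $K$-variety and a $\Q$-divisor with coefficients in $[0,1]$, such that $X^+=(X,\lceil\Delta_X\rceil)$ is log-regular. A \emph{log-regular model} is a log-regular log scheme $\cX^+$, proper over $S^+$, with generic fiber $X^+$. (Properness is implicit in \cite{BM}: without it, the essential skeleton need not lie in $\Sk(\cX^+)$.) The model is \emph{semistable} if $\cX_k$ is reduced.

The product of two pairs is $Z=X\times_KY$ with $\Delta_Z=\Delta_X\times Y+X\times\Delta_Y$. The product of two models is the log scheme $\cZ^+$ of (L3). It is proper and log-regular, with generic fiber $(Z,\lceil\Delta_Z\rceil)$.
\end{para}

\begin{para}\label{algebraic}
We will use the following remark twice. \emph{If a domain $B$ is algebraic over a subring $A$, then a ring homomorphism on $B$ that is injective on $A$ is injective.} Indeed, a non-zero $b\in B$ divides a non-zero element of $A$, namely the constant term of an equation of minimal degree for $b$.
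\end{para}

\section{Tensor products of valuations}\label{sec tensor}

The material of this section is standard (compare \cite{BGR}, Chapter 2); we include the short proofs.

\subsection{Orthogonal bases.}

\begin{para}
We write norms additively. Thus a \emph{norm} on a $K$-vector space $V$ is a function $v\colon V\to\R\cup\{\infty\}$, infinite exactly at $0$, such that $v(f+g)\geqslant\min\{v(f),v(g)\}$ and $v(af)=v_K(a)+v(f)$ for $a\in K$. We set
$$\gr_vV=\bigoplus_{\lambda\in\R}\{v\geqslant\lambda\}/\{v>\lambda\},$$
and for $f\neq0$ we denote by $\tilde f$ the class of $f$ in degree $v(f)$. This is a graded module over $\tK=\gr_{v_K}K=k[\tilde\pi^{\pm1}]$. Non-zero vectors $g_j$ are \emph{orthogonal} if $v(\sum a_jg_j)=\min v(a_jg_j)$ for all finite sums with $a_j\in K$. Equivalently, the $\tilde g_j$ are linearly independent over $\tK$.
\end{para}

\begin{lemma}\label{orthogonal}
In a normed space of finite dimension, every orthogonal family extends to an orthogonal basis.
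\end{lemma}
\begin{proof}
Let $W$ be the span of the family and let $f\notin W$. Since $W$ is complete, it is closed, so $v$ is bounded above on $f+W$. Vectors whose norms are distinct modulo $\Z$ are linearly independent, so the finite values of $v$ lie in finitely many cosets of $\Z$. Hence $v$ attains its maximum on $f+W$, say at $g$. Then $\tilde g\notin\gr_vW$. As non-zero homogeneous elements of $\tK$ are invertible, we may add $g$ to the family.
\end{proof}

\subsection{The tensor product norm.}

\begin{para}
Given normed spaces $(V,v)$ and $(W,w)$ and an element $h\in V\otimes_KW$, we let $(v\otimes w)(h)$ be the supremum of $\min_i\{v(f_i)+w(g_i)\}$ over all expressions $h=\sum f_i\otimes g_i$.
\end{para}

\begin{lemma}\label{tensor}
If $g_1,\ldots,g_r\in W$ are orthogonal, then for all $f_1,\ldots,f_r\in V$
\begin{equation}\label{eq tensor}
(v\otimes w)\Big(\sum_j f_j\otimes g_j\Big)=\min_j\{v(f_j)+w(g_j)\}.
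\end{equation}
In particular $v\otimes w$ is a norm, and tensor products of orthogonal families are orthogonal. The natural map $\gr_vV\otimes_{\tK}\gr_wW\to\gr_{v\otimes w}(V\otimes_KW)$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $\sum f_i'\otimes g_i'$ be another expression for the same tensor. By Lemma \ref{orthogonal} we may enlarge the family $(g_j)$, putting $f_j=0$ for the new indices, so that $g_i'=\sum_ja_{ij}g_j$. Then $f_j=\sum_ia_{ij}f_i'$, and for every $j$
$$v(f_j)+w(g_j)\geqslant\min_i\{v(f_i')+w(a_{ij}g_j)\}\geqslant\min_i\{v(f_i')+w(g_i')\}.$$
This proves \eqref{eq tensor}. The formula shows that $v\otimes w$ is compatible with passing to subspaces, so for the last claim we may assume that $V$ and $W$ have finite dimension. Choosing orthogonal bases of both, we see that the map sends a basis to a basis.
\end{proof}

\begin{para}\label{tensor valuation}
Let $x\in\Bir(X)$ and $y\in\Bir(Y)$. By Lemma \ref{tensor}, the norm $x\otimes y$ on $K(X)\otimes_KK(Y)$ extends $x$ and $y$. By definition it satisfies
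$$(x\otimes y)(hh')\geqslant(x\otimes y)(h)+(x\otimes y)(h'),$$
and its graded ring is
$$B_{x,y}=\gr_xK(X)\otimes_{\tK}\gr_yK(Y).$$
Suppose that $B_{x,y}$ is a domain. Then the inequality is always an equality. So $K(X)\otimes_KK(Y)$ is a domain, $Z=X\times_KY$ is integral, and $x\otimes y$ defines a point of $\Bir(Z)$.

Any $z\in\Bir(Z)$ that extends $x$ and $y$ satisfies $z\geqslant x\otimes y$ on $K(X)\otimes_KK(Y)$, by the ultrametric inequality. It therefore induces a homomorphism $B_{x,y}\to\gr_zK(Z)$, and $z=x\otimes y$ if and only if this homomorphism is injective.
\end{para}

\section{The skeleton of a log-regular model}\label{sec skeleton}

In the first two subsections, $\cX^+$ is any integral separated log-regular log scheme of finite type over $S^+$, not necessarily proper. Its generic fiber $X$ has dimension $n$.

\subsection{Monomial valuations.}

\begin{para}
Let $F_\cX$ be the finite set of points $\xi\in\cX_k$ with $\caI_\xi=\mm_\xi$. For any $\xi\in\cX_k$ we have $\trdeg_k\kappa(\xi)+\dim\caO_\xi=n+1$. The definition of log-regularity therefore gives
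\begin{equation}\label{eq trdeg}
\trdeg_k\kappa(\xi)[P_\xi]\leqslant n+1,\quad\text{with equality if and only if }\xi\in F_\cX.
\end{equation}
\end{para}

\begin{para}
For $\xi\in F_\cX$, let $\sigma_\xi$ be the polyhedron of homomorphisms $\alpha\colon P_\xi\to(\R_{\geqslant0},+)$ that send the class of $\pi$ to $1$. Its relative interior $\sigma_\xi^\circ$ consists of those that are positive on $P_\xi\setminus\{1\}$. By (L2), a non-zero $f\in\caO_\xi$ has an expansion $f=\sum_{p\in P_\xi}c_p\,p$ with $c_p\in\kappa(\xi)$, and we set
$$v_{\xi,\alpha}(f)=\min\{\alpha(p)\mid c_p\neq0\}.$$
Ideals of $P_\xi$ are finitely generated, so this is a minimum of finitely many linear functions of $\alpha$. If $\alpha\in\sigma_\xi^\circ$, the terms where the minimum is attained form an element $\ini_\alpha f$ of the domain $\kappa(\xi)[P_\xi]$, which we grade by $\alpha$. Hence $v_{\xi,\alpha}$ is a valuation for $\alpha\in\sigma_\xi^\circ$, and by continuity for all $\alpha\in\sigma_\xi$.

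The \emph{skeleton} $\Sk(\cX^+)\subseteq\Bir(X)$ is the set of all $v_{\xi,\alpha}$ with $\xi\in F_\cX$ and $\alpha\in\sigma_\xi$. We say that a valuation is \emph{monomial} on $\cX^+$ if it equals $v_{\xi,\alpha}$ for some $\xi\in F_\cX$ and $\alpha\in\sigma_\xi^\circ$; its center is then $\xi$.
\end{para}

\begin{para}
Let $v\in\Bir(X)$ have a center $\xi$ on $\cX$, necessarily in $\cX_k$. The inclusion of $\kappa(\xi)$ in the residue field of $v$ and the map $p\mapsto\tilde p$ define a homomorphism
$$\gamma_v\colon\kappa(\xi)[P_\xi]\to\gr_vK(X).$$
The fraction field $H_v$ of its image is generated by the elements $\tilde a$ with $a\in\caM_\xi$.
\end{para}

\begin{lemma}\label{monomial}
The valuation $v$ is monomial if and only if $\trdeg_kH_v\geqslant n+1$. In that case equality holds, and $\gamma_v$ identifies $\gr_vK(X)$ with the localization of $\kappa(\xi)[P_\xi]$ at its non-zero homogeneous elements.
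\end{lemma}
\begin{proof}
By \eqref{eq trdeg}, either condition forces $\xi\in F_\cX$, so we assume this. Put $\alpha=v|_{P_\xi}\in\sigma_\xi^\circ$. Modulo any power of $\mm_\xi$, a non-zero $f\in\caO_\xi$ is a finite sum $\sum u_p\,p$, where the $u_p\in\caO_\xi^\times$ approximate the non-zero coefficients $c_p$. Since $v$ is arbitrarily large on high powers of $\mm_\xi$, we obtain
\begin{equation}\label{eq minimal}
v(f)\geqslant v_{\xi,\alpha}(f),\quad\text{with equality if and only if }\gamma_v(\ini_\alpha f)\neq0.
\end{equation}
As $\caO_\xi$ is dense in $\widehat{\caO}_\xi$, every non-zero homogeneous element of $\kappa(\xi)[P_\xi]$ has the form $\ini_\alpha f$. So $v$ is monomial if and only if $\gamma_v$ is injective. In that case $\trdeg_kH_v=n+1$ and $\tilde f=\gamma_v(\ini_\alpha f)$, which gives the description of $\gr_vK(X)$.

Conversely, suppose that $\trdeg_kH_v\geqslant n+1$. Then $\gamma_v$ is injective on a polynomial subring in $n+1$ variables over $k$, hence injective by \eqref{eq trdeg} and (\ref{algebraic}).
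\end{proof}

By \eqref{eq minimal}, a monomial valuation is the smallest one with its center and its values on $\caM_\xi$. Thus $v_{\xi,\alpha}$ is independent of our choices and agrees with the valuation defined in \cite{BM}, Section 3.2, first for $\alpha\in\sigma_\xi^\circ$ and then for all $\alpha$ by continuity.

\subsection{The Gauss criterion.}

\begin{para}
Let $t=(t_1,\ldots,t_n)$ be a tuple in $K(X)^\times$. We say that $v\in\Bir(X)$ is \emph{Gauss} for $t$ if the monomials in $t$ are orthogonal for $v$. This is a closed condition on $v$. It holds if and only if $\tilde\pi,\tilde t_1,\ldots,\tilde t_n$ are algebraically independent over $k$.

We write $\dlog t=\dlog t_1\wedge\cdots\wedge\dlog t_n$. We call $t$ a system of \emph{coordinates} at $\xi$ if all $t_i$ lie in $\caM_\xi$ and $\dlog t$ generates $\omega_\cX^{\log}$ at $\xi$. Coordinates always exist. Indeed, a local ring is additively generated by its units, so the free module $\Omega^{\log}_{\cX,\xi}$ is generated by $\dlog\caM_\xi$, and any generating set contains a basis.
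\end{para}

\begin{prop}\label{criterion}
Let $v\in\Bir(X)$ have center $\xi$ on $\cX$, and let $t_1,\ldots,t_n\in\caM_\xi^\gp$. Then $v$ is Gauss for $t$ if and only if $v$ is monomial on $\cX^+$ and $\dlog t$ generates $\omega^{\log}_\cX$ at $\xi$.
\end{prop}
\begin{proof}
The field $H=H_v$ contains $\tilde\pi$ and the $\tilde t_i$. So if $v$ is Gauss for $t$, it is monomial by Lemma \ref{monomial}. We may therefore assume that $v$ is monomial, and then $\Omega_{H/k(\tilde\pi)}$ has dimension $n$ over $H$.

Regard $H$ as an $\caO_\xi$-algebra through $\kappa(\xi)$. Consider the derivation $D(f)=d(f(\xi))$ on $\caO_\xi$ and the homomorphism $\delta(a)=d\tilde a/\tilde a$ on $\caM_\xi$, both with values in $\Omega_{H/k(\tilde\pi)}$. They vanish on $R$ and on $R\setminus\{0\}$ respectively. They also satisfy $D(a)=a(\xi)\delta(a)$: if $a$ is a unit then $\tilde a=a(\xi)$, and otherwise both sides are zero. Thus $(D,\delta)$ is a log derivation, and it induces an $H$-linear map
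$$\Omega^{\log}_{\cX,\xi}\otimes_{\caO_\xi}H\to\Omega_{H/k(\tilde\pi)},\qquad\dlog a\mapsto d\tilde a/\tilde a.$$
This map is surjective because the $\tilde a$ generate $H$, and hence bijective because both sides have dimension $n$. So $\dlog t$ generates $\omega^{\log}_\cX$ at $\xi$ if and only if the $d\tilde t_i$ form a basis of $\Omega_{H/k(\tilde\pi)}$. In characteristic zero, this means that the $\tilde t_i$ form a transcendence basis of $H$ over $k(\tilde\pi)$.
\end{proof}

\begin{cor}\label{gauss}
Every point of $\Sk(\cX^+)$ is monomial. Consequently, if $t$ is a system of coordinates at the center of $v\in\Bir(X)$, then $v\in\Sk(\cX^+)$ if and only if $v$ is Gauss for $t$.
\end{cor}
\begin{proof}
Let $\xi\in F_\cX$ and choose coordinates $t$ at $\xi$. By Proposition \ref{criterion}, $v_{\xi,\alpha}$ is Gauss for $t$ when $\alpha\in\sigma_\xi^\circ$, and hence for all $\alpha\in\sigma_\xi$ by continuity. The center $\xi'$ of $v_{\xi,\alpha}$ is a generization of $\xi$, so $t_i\in\caM_{\xi'}$. The proposition, applied at $\xi'$, shows that $v_{\xi,\alpha}$ is monomial.
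\end{proof}

\begin{para}
This also yields the PL structure. The map $\alpha\mapsto v_{\xi,\alpha}$ is continuous, and restriction to $P_\xi$ is a continuous left inverse, so it identifies $\sigma_\xi$ with a closed subset of the Hausdorff space $\Bir(X)$. By the defining formula, the center $\xi'$ of $v_{\xi,\alpha}$ depends only on the face $\alpha^{-1}(0)$ of $P_\xi$. Since $P_\xi$ is a chart near $\xi$, we have $P_{\xi'}=P_\xi/\alpha^{-1}(0)$. By Corollary \ref{gauss}, the open face of $\sigma_\xi$ containing $\alpha$ is therefore identified affinely with $\sigma^\circ_{\xi'}$. So $\Sk(\cX^+)$ is a finite polyhedral complex with cells $\sigma_\xi$, possibly unbounded, as in \cite{BM}, Section 3.1.
\end{para}

\subsection{The skeleton of a product of models.}
We now take $\cX^+$, $\cY^+$ and $\cZ^+$ as in Theorem \ref{main}. Semistability enters the proof only through the next lemma.

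\begin{lemma}\label{domain}
If $x\in\Sk(\cX^+)$ and $y\in\Bir(Y)$, then $B_{x,y}$ is a domain.
\end{lemma}
\begin{proof}
Let $\xi$ be the center of $x$, let $E$ be a component of $\cX_k$ through $\xi$, and let $Q$ be the kernel of $\ord_E\colon P_\xi^\gp\to\Z$. Since $\ord_E(\pi)=1$, the group $P_\xi^\gp$ is the product of $Q$ and the cyclic group generated by the class of $\pi$. Hence $\kappa(\xi)[P_\xi^\gp]=\kappa(\xi)[Q]\otimes_k\tK$ as $\tK$-algebras. By Lemma \ref{monomial}, $\gr_xK(X)$ is a localization of this ring, so the non-zero ring $B_{x,y}$ is a localization of
$$\kappa(\xi)[Q]\otimes_k\gr_yK(Y).$$
A tensor product of domains over an algebraically closed field is a domain.
\end{proof}

By (\ref{tensor valuation}), $Z$ is integral and $x\otimes y\in\Bir(Z)$. By flatness, $\cZ$ is integral too.

\begin{prop}\label{product}
Restriction of valuations defines a PL homeomorphism $\Sk(\cZ^+)\to\Sk(\cX^+)\times\Sk(\cY^+)$, with inverse $(x,y)\mapsto x\otimes y$.
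\end{prop}
\begin{proof}
Let $z\in\Bir(Z)$ have restrictions $x$ and $y$, and choose coordinates $t$ and $u$ at the centers of $x$ and $y$. By (L3), $(t,u)$ is a system of coordinates at the center of $z$. We apply Corollary \ref{gauss} to the three models.

Suppose that $x$ and $y$ lie in the skeletons and that $z=x\otimes y$. The monomials in $(t,u)$ are then orthogonal by Lemma \ref{tensor}, so $z\in\Sk(\cZ^+)$.

Suppose conversely that $z\in\Sk(\cZ^+)$. Then $z$ is Gauss for $(t,u)$, so $x$ is Gauss for $t$ and $y$ is Gauss for $u$. Hence $x$ and $y$ lie in the skeletons. Moreover, $B_{x,y}\to\gr_zK(Z)$ is injective on the polynomial subring $\tK[\tilde t,\tilde u]$. By Lemma \ref{monomial}, $\gr_xK(X)$ is algebraic over $\tK[\tilde t\,]$ and $\gr_yK(Y)$ is algebraic over $\tK[\tilde u]$, so the domain $B_{x,y}$ is algebraic over $\tK[\tilde t,\tilde u]$. By (\ref{algebraic}) the homomorphism is injective, and $z=x\otimes y$ by (\ref{tensor valuation}).

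Restriction is thus a continuous bijection with the stated inverse. Let $\zeta\in F_\cZ$ have images $\xi\in\cX$ and $\eta\in\cY$. A point of $\sigma_\zeta^\circ$ restricts to monomial valuations with centers $\xi$ and $\eta$, which are determined by their values on $P_\xi$ and $P_\eta$. So on $\sigma_\zeta^\circ$, and by continuity on $\sigma_\zeta$, restriction is the affine map $\sigma_\zeta\to\sigma_\xi\times\sigma_\eta$ dual to $P_\xi\times P_\eta\to P_\zeta$. An injective affine map of polyhedra is a closed embedding, and there are finitely many cells. The bijection is therefore a PL homeomorphism.
\end{proof}

The map in \cite{BM}, Proposition 3.4.3, is restriction followed by the retractions onto the two skeletons. Since the restrictions already lie in the skeletons, it is the map above.

\begin{rem}
Without semistability, Lemma \ref{domain} can fail. If $\tilde\pi$ has homogeneous square roots $a\in\gr_xK(X)$ and $b\in\gr_yK(Y)$, then the elements $a\otimes1\pm1\otimes b$ are non-zero and their product vanishes. Compare \cite{BM}, Example 3.4.4.
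\end{rem}

\section{The minimum of the weight function}\label{sec weight}

Let $(X,\Delta_X)$ be a pair of dimension $n$ with a log-regular model $\cX^+$, not necessarily semistable. The two results of this section are essentially those of \cite{MN} for snc models and of \cite{BM}, Sections 4.1 and 5.1, in general. We deduce them from the Gauss criterion.

\subsection{Weights at divisorial points.}

\begin{para}
Let $\omega$ be a rational $m$-pluricanonical form on $X$, with $m\geqslant1$, and let $v\in\Bir(X)$. Write $\omega=f\theta^{m}$, where $\theta$ generates $\omega_\cX^{\log}$ at the center of $v$, and set
$$v_\cX(\omega)=v(f).$$
This does not depend on $\theta$, and $v_\cX$ is a norm on the space of such forms.

The point $v$ is \emph{divisorial} if it is a multiple of $\ord_E$, where $E$ is a component of the special fiber of some normal $R$-model $\cW$ of $X$. After shrinking $\cW$ around the generic point of $E$, both $\cW$ and $E=\cW_{k,\mathrm{red}}$ are regular, so $\cW^+=(\cW,E)$ is log-regular. The \emph{weight} of $\omega\neq0$ at $v$ is
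$$\weight_\omega(v)=v_\cW(\omega)+m.$$
This is the definition of \cite{MN}, rewritten by means of $\omega_\cW^{\log}=\omega_{\cW/R}(E-\cW_k)$; see \cite{NX}, (3.2.2), or \cite{JN}, Section 2.2.
\end{para}

\begin{lemma}\label{weight}
If $v$ is divisorial and $\omega\neq0$, then $\weight_\omega(v)\geqslant v_\cX(\omega)+m$, with equality if and only if $v\in\Sk(\cX^+)$.
\end{lemma}
\begin{proof}
Choose coordinates $t$ at the center of $v$ on $\cX$, so that
$$v_\cW(\omega)=v_\cX(\omega)+m\,v_\cW(\dlog t).$$
On $\cW^+$ the valuation $v$ is monomial, and the stalk of $\caM^\gp$ at its center is all of $K(X)^\times$. So $\dlog t$ is a regular section of $\omega_\cW^{\log}$ there, that is, $v_\cW(\dlog t)\geqslant0$. By Proposition \ref{criterion} for $\cW^+$, equality holds if and only if $v$ is Gauss for $t$. By Corollary \ref{gauss} for $\cX^+$, this means that $v\in\Sk(\cX^+)$.
\end{proof}

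\begin{para}\label{dense}
Divisorial points are dense in every cell $\sigma_\xi$. Indeed, let $\alpha\in\sigma_\xi^\circ$ take rational values, so that its kernel $L$ in $P_\xi^\gp$ has corank one. By Lemma \ref{monomial}, the residue field of $v=v_{\xi,\alpha}$ contains $\kappa(\xi)[L]$, so there are $n$ rational functions whose residues are algebraically independent over $k$. Pass to a normalized blow-up of $\cX$ on which these functions are regular at the center of $v$. The closure of that center has dimension $n$, so it is a component of the special fiber, and $v$ is divisorial.
\end{para}

\subsection{Kontsevich--Soibelman skeletons.}

\begin{para}
For $m\geqslant1$ such that $m\Delta_X$ is integral, put $V_m(X)=H^0(X,mK_X+m\Delta_X)$. For a non-zero $\omega\in V_m(X)$, the \emph{Kontsevich--Soibelman skeleton} $\Sk(X,\Delta_X,\omega)$ is the closure in $\Bir(X)$ of the set of divisorial points of minimal weight. It is unchanged when $\omega$ is replaced by a power. The \emph{essential skeleton} $\Sk(X,\Delta_X)$ is the union of these sets over all $m$ and $\omega$.
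\end{para}

\begin{prop}\label{KS}
The set $\Sk(X,\Delta_X,\omega)$ is the locus where the function $v\mapsto v_\cX(\omega)$ on $\Sk(\cX^+)$ attains its minimum. It is a non-empty union of cells.
\end{prop}
\begin{proof}
The components of $\cX_k$ define finitely many points of $\Sk(\cX^+)$. Let $a/d$, with $a\in\Z$ and $d\geqslant1$, be the least value of $v_\cX(\omega)$ among them. The rational section $\pi^{-a}\omega^d$ of $(\omega_\cX^{\log})^{\otimes md}$ has no pole along these components. It has no horizontal pole either, because $\Delta_X\leqslant\lceil\Delta_X\rceil$. Since $\cX$ is normal, the section is regular. The open set $U$ where it does not vanish contains a generic point of $\cX_k$.

For every $v\in\Bir(X)$ we now have $v_\cX(\omega)\geqslant a/d$, with equality if and only if the center of $v$ lies in $U$. As $U$ is stable under generization, the minimum locus in $\Sk(\cX^+)$ is the non-empty closed set
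$$T=\bigcup_{\xi\in F_\cX\cap U}\sigma_\xi.$$
By Lemma \ref{weight}, the divisorial points of minimal weight are exactly the divisorial points of $T$. They are dense in $T$ by (\ref{dense}).
\end{proof}

\section{Products of essential skeletons}\label{sec essential}

We return to the setting of Theorem \ref{main}. Since forms may be replaced by their powers, we only consider $m$ for which $m\Delta_X$ and $m\Delta_Y$ are both integral.

\subsection{Pluricanonical forms on a product.}

\begin{para}
The spaces $V_m$ can be computed on smooth loci, whose complements have codimension at least two. The K\"unneth formula then gives
$$V_m(Z)=V_m(X)\otimes_KV_m(Y).$$
Let $x\in\Sk(\cX^+)$ and $y\in\Sk(\cY^+)$, and choose generators $\theta_X$ of $\omega^{\log}_\cX$ and $\theta_Y$ of $\omega^{\log}_\cY$ at their centers. By (L3), $\theta_X\wedge\theta_Y$ generates $\omega_\cZ^{\log}$ at the center of $x\otimes y$. Dividing by the $m$-th powers of these generators and applying \eqref{eq tensor}, we find
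\begin{equation}\label{eq forms}
(x\otimes y)_\cZ\Big(\sum_j\varphi_j\otimes\psi_j\Big)=\min_j\{x_\cX(\varphi_j)+y_\cY(\psi_j)\}
\end{equation}
for all $\varphi_j\in V_m(X)$, whenever the $\psi_j\in V_m(Y)$ are orthogonal for $y_\cY$. By symmetry of the tensor product, the same formula holds if instead the $\varphi_j$ are orthogonal for $x_\cX$.
\end{para}

\subsection{Proof of the main theorem.}

\begin{proof}[Proof of Theorem \ref{main}]
The first homeomorphism is Proposition \ref{product}. By Proposition \ref{KS}, the three essential skeletons are subcomplexes of the skeletons of the models. So it remains to show, for $x\in\Sk(\cX^+)$ and $y\in\Sk(\cY^+)$, that
$$x\otimes y\in\Sk(Z,\Delta_Z)\iff x\in\Sk(X,\Delta_X)\text{ and }y\in\Sk(Y,\Delta_Y).$$
We use the description in Proposition \ref{KS} throughout.

Suppose that $x\in\Sk(X,\Delta_X,\varphi)$ and $y\in\Sk(Y,\Delta_Y,\psi)$. Taking powers, we may assume that $\varphi$ and $\psi$ have the same degree $m$. Every point of $\Sk(\cZ^+)$ has the form $x'\otimes y'$, and \eqref{eq forms} gives
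$$(x'\otimes y')_\cZ(\varphi\otimes\psi)=x'_\cX(\varphi)+y'_\cY(\psi).$$
This is minimal at $(x,y)$, so $x\otimes y\in\Sk(Z,\Delta_Z,\varphi\otimes\psi)$.

Suppose conversely that $x\otimes y\in\Sk(Z,\Delta_Z,\omega)$ for a non-zero $\omega\in V_m(Z)$. Choose a basis $(\psi_j)$ of $V_m(Y)$ that is orthogonal for $y_\cY$, and write $\omega=\sum\varphi_j\otimes\psi_j$. Let $i$ be an index where the minimum in \eqref{eq forms} is attained; then $\varphi_i\neq0$. For every $x'\in\Sk(\cX^+)$ we have
$$x_\cX(\varphi_i)+y_\cY(\psi_i)=(x\otimes y)_\cZ(\omega)\leqslant(x'\otimes y)_\cZ(\omega)\leqslant x'_\cX(\varphi_i)+y_\cY(\psi_i).$$
The first inequality is the minimality of $x\otimes y$, and the second is \eqref{eq forms} for $x'$. Hence $x_\cX(\varphi_i)\leqslant x'_\cX(\varphi_i)$ for all $x'$, which means that $x\in\Sk(X,\Delta_X,\varphi_i)$. The same argument, with a basis of $V_m(X)$ that is orthogonal for $x_\cX$, shows that $y\in\Sk(Y,\Delta_Y)$.
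\end{proof}

\end{document}
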